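\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Absence of a single continuous transition in the coupled
$XY$-Ising model of columnar liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give rigorous results on the phase diagram of the $XY$-Ising model for
helical columns of discotic molecules, with coupling $J$ between columns of
equal helicity and $G$ between columns of opposite helicity. For $G=0$, which
is the standard two-dimensional $XY$-Ising model, we prove that the Ising
symmetry is already broken at the $XY$ transition point. This holds on the
triangular and square lattices, for any value of an additional Ising coupling.
The two orders therefore cannot be lost in one continuous transition: either
there is a phase with Ising order and $XY$ disorder, or the Ising order
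disappears discontinuously. This alternative had been supported only by
simulations and heuristic arguments. For $G>0$, a hidden rotation symmetry
excludes long-range $XY$ order. A phase with quasi-long-range $XY$ order and
Ising disorder exists near $G=J$, where the Ising transition temperature
vanishes as $2(J-G)/\ln 3$.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec:intro}

In the ordered columnar phase of hexa(hexylthio)triphenylene (HHTT), the
molecules are stacked into helices whose axes form a triangular
array~\cite{fontes}. A rigid helix is specified by a handedness $K_i=\pm1$ and
an angle $\phi_i$. The compound thus raises a question that is also familiar
from frustrated magnets and Josephson arrays: can a discrete and a continuous
degree of freedom become critical at the same temperature in two dimensions?

We consider the Hamiltonian
\begin{equation}
\begin{split}
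{\cal H}={}&-\frac{J}{2}\sum_{\langle ij\rangle}(1+K_iK_j)\cos(\phi_i-\phi_j)\\
&-\frac{G}{2}\sum_{\langle ij\rangle}(1-K_iK_j)\cos(\phi_i+\phi_j)
-C\sum_{\langle ij\rangle}K_iK_j ,
\end{split}
\label{eq:H}
\end{equation}
with $J>0$, $G\ge0$ and each bond counted once. H\'ebert and
Plumer~\cite{hp} studied the case $C=0$ on the triangular lattice by
mean-field, Migdal-Kadanoff and Monte-Carlo methods. We keep their labels for
the phases: I is fully disordered, II has only $XY$ order, III has both orders,
and IV has only Ising order. They proposed that at small $G$, including $G=0$,
phase III gives way directly to phase I through a continuous transition of the
2D-Ising class. They attributed phase IV to the Migdal-Kadanoff approximation.

For $G=0$, Eq.~(\ref{eq:H}) is the model of Granato {\it et al.}~\cite{granato},
who reported a line of single continuous transitions with new exponents.
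Korshunov~\cite{korshunov} later argued for two transitions in the related
fully frustrated $XY$ model. Hasenbusch, Pelissetto and Vicari~\cite{hpv}
simulated (\ref{eq:H}) with $G=C=0$ on large square lattices and resolved two
transitions, about $1.7\%$ apart. They also gave a heuristic reason why the two
modes cannot be critical together (see also Ref.~\cite{xu}). The angles interact
only inside Ising domains, and critical domains, assumed to be fractal, should
be too thin to sustain $XY$ order.

The closest rigorous result known to us is due to Yuan~\cite{yuan}, who proved
$\langle\cos2(\phi_x-\phi_y)\rangle\le\langle K_xK_y\rangle$ for $G=C=0$ on any
graph, with an extension to $C\ge0$. In two dimensions the left side always
tends to zero. The inequality therefore does not imply Ising long-range order,
and it allows the single continuous transition envisaged in that work. Some use
of the continuous symmetry is unavoidable: if $\phi_i$ is restricted to
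$\{0,\pi\}$, the model with $G=C=0$ becomes two independent Ising models, and it
does have a single continuous transition.

In this work we prove that this cannot happen for continuous angles. Nothing is
assumed about scaling or fractal dimensions, and $C$ may have either sign.
Section~\ref{sec:tools} exhibits a hidden symmetry and collects the inequalities
that we need. Section~\ref{sec:main} contains the main theorem. Its consequences
for the phase diagram, including $G>0$, are derived in Section~\ref{sec:diagram}.
Section~\ref{sec:conclu} states what remains open.

\section{HIDDEN SYMMETRY AND CORRELATION INEQUALITIES}
\label{sec:tools}

We label the sites by $\mathbb Z^2$ and the bonds by $(x,x+e)$ with
$e\in{\cal D}$. Here ${\cal D}=\{e_1,e_2,e_1+e_2\}$ for the triangular lattice
and ${\cal D}=\{e_1,e_2\}$ for the square lattice. We write $|x|$ for the maximum
norm, $\|x\|$ for the Euclidean norm, $\Lambda_n=\{x:|x|\le n\}$,
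$(\tau_xK)_y=K_{x+y}$, $K_S=\prod_{i\in S}K_i$ and $\beta=1/T$. The thermal
average in a finite region $\Lambda$ with exterior configuration $\zeta$ is
$\langle\cdot\rangle_\Lambda^\zeta$. A Gibbs state $\mu$ is a probability measure
on the infinite system which has these conditional averages~\cite{georgii}.

Set $\psi_i=K_i\phi_i$. This change of variables preserves the integration
measure. The quantity $\cos(\psi_i-\psi_j)$ equals $\cos(\phi_i-\phi_j)$ if
$K_i=K_j$, and $\cos(\phi_i+\phi_j)$ otherwise. Hence
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}\big[J_{ij}\cos(\psi_i-\psi_j)+CK_iK_j\big],
\qquad J_{ij}=A+BK_iK_j ,
\label{eq:Hpsi}
\end{equation}
where $A=(J+G)/2$ and $B=(J-G)/2$. This is the general $XY$-Ising form of
Ref.~\cite{granato}. For every $G$ it is invariant under
$\psi\to\psi+\alpha$ and under $K\to-K$. At fixed $K$ it is a ferromagnetic $XY$
model, since $J_{ij}$ is either $J$ or $G$.

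{\it Ginibre inequalities}~\cite{ginibre,mmp}. Call $K_S\cos(k\cdot\psi)$, with
$k$ an integer vector, a monomial. On a finite set of sites, let
$\langle\cdot\rangle$ and $\langle\cdot\rangle'$ have the weights
\[
\exp\sum_t g_tK_{S_t}\cos(k_t\cdot\psi),\qquad
\exp\sum_t g'_tK_{S_t}\cos(k_t\cdot\psi-\alpha_t),
\]
where $0\le g_t'\le g_t$ and the phases $\alpha_t$ are arbitrary. Then, for
monomials $f_1,f_2$,
\begin{align}
\big|\langle K_Se^{ik\cdot\psi}\rangle'\big|
&\le\langle K_S\cos(k\cdot\psi)\rangle,\label{eq:G1}\\
\langle f_1f_2\rangle&\ge\langle f_1\rangle\langle f_2\rangle\ge0 .
\label{eq:G2}
\end{align}
The phases account for negative signs and for arbitrary boundary conditions.

We recall why this holds for mixed variables. Take two replicas, with
$K_i'=\sigma_iK_i$, $\psi=u-v$ and $\psi'=u+v$. Let $f=K_S\cos(k\cdot\psi)$ and
$f'=K'_S\cos(k\cdot\psi'-\alpha)$. At fixed $\sigma$, each of $f\pm f'$ equals
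$2K_S\,w(k\cdot u-\alpha/2)\,w(k\cdot v-\alpha/2)$, with $w=\cos$ or $\sin$. Any
product of such factors has a nonnegative sum over $K$, and its integral over
$u,v$ is a square. Both inequalities follow on expanding the joint weight by
means of $2(gf+g'f')=(g+g')(f+f')+(g-g')(f-f')$.

{\it Lieb-Rivasseau inequality}~\cite{lieb,vel}. Let
$g_{\cal G}(y,z)=\langle\cos(\psi_y-\psi_z)\rangle$ for an $XY$ model with
nonnegative couplings on a finite graph ${\cal G}$. Let ${\cal F}$ be an induced
subgraph containing $y$ but not $z$, and let $\partial{\cal F}$ be the set of its
vertices that have a neighbor outside ${\cal F}$. Then
\begin{equation}
g_{\cal G}(y,z)\le\sum_{w\in\partial{\cal F}}g_{\cal F}(y,w)\,g_{\cal G}(w,z).
\label{eq:LR}
\end{equation}

{\it McBryan-Spencer bound}~\cite{ms}. At fixed $K$, let $p_n(K)\ge0$ be the
average of $\cos\psi_0$ with the boundary condition $\psi_x=0$ for $|x|\ge n$. It
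depends only on the helicities in $\Lambda_n$. For any real function $a$ that
vanishes for $|x|\ge n$,
\begin{equation}
p_n(K)\le\exp\Big\{-a_0+\beta\sum_{\langle ij\rangle}J_{ij}
\big[\cosh(a_i-a_j)-1\big]\Big\}.
\label{eq:MS}
\end{equation}
This follows by shifting $\psi_x\to\psi_x+ia_x$ in the numerator of
$\langle e^{i\psi_0}\rangle$ and taking absolute values. The function $a$ may
depend on $K$.

As a first application, take $a_x=\delta\ln[(n+1)/(|x|+1)]$ in $\Lambda_n$. The
sum in (\ref{eq:MS}) is $O(\delta^2\ln(n+1))$, so $p_n\le(n+1)^{-\delta/2}$ for a
small $\delta>0$ depending only on $\beta\max(J,G)$. Condition on $K$ and on the
angles at distance at least $n=|x-y|$ from $x$. Then (\ref{eq:G1}) gives, in
every Gibbs state,
\begin{equation}
\big|\mu(e^{i(\phi_x\pm\phi_y)})\big|\le(|x-y|+1)^{-\delta/2}.
\label{eq:MW}
\end{equation}
The $G$ term therefore does not permit the true long-range $XY$ order considered
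in Ref.~\cite{hp}. From now on, ``$XY$ order'' means that the angular
correlations do not decay exponentially.

\section{SPIN-WAVE AND PERCOLATION APPROACH}
\label{sec:main}

A {\it domain} is a maximal connected set of sites of equal helicity. Let $E_+$ be
the event that there is an infinite $+$ domain but no infinite $-$ domain, and
define $E_-$ likewise. We call a translation-invariant Gibbs state
{\it polarized} if $\mu(E_+)=1$ or $\mu(E_-)=1$. Such a state spontaneously breaks
the symmetry $K\to-K$.

\begin{theorem}
\label{th:main}
Let $G=0$, $J>0$, $C\in\mathbb R$ and $T>0$, on the triangular or square lattice.
Suppose that there is no polarized state. Then there are constants $c,\gamma>0$
such that
\begin{equation}
\big|\mu(e^{i(\psi_x-\psi_y)})\big|,\quad
\big|\mu(e^{i(\phi_x\pm\phi_y)})\big|\ \le\ c\,e^{-\gamma|x-y|}
\label{eq:decay}
\end{equation}
for every Gibbs state $\mu$. The same bound holds for all couplings
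$(\beta J,\beta G,\beta C)$, with $G\ge0$, in a neighborhood of the given point.
\end{theorem}

Thus, for $G=0$, the Ising symmetry is broken throughout the closure of the
$XY$-ordered region, and in particular on the $XY$ transition line itself.

The proof has three parts. We first reduce (\ref{eq:decay}) to a condition on one
finite box. We then show that the domains of an unpolarized state have zero
conductivity. Finally we use this fact to build spin waves of arbitrarily small
cost.

\subsection{Finite-size criterion}

Let $P_n=\sup_\zeta\langle p_n\rangle^\zeta_{\Lambda_n}$, the average being taken
in the full model.

\begin{lemma}
\label{lem:crit}
Let $J,G\ge0$, $C\in\mathbb R$ and $\ell=2n+1$. In every Gibbs state the
correlations in (\ref{eq:decay}) are at most
$(8\ell P_n)^{\lfloor|x-y|/\ell\rfloor}$.
\end{lemma}

\begin{proof}
Condition on all helicities and on the angles outside a very large box. Each
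observable in (\ref{eq:decay}) then has the form $e^{i(\pm\psi_x\pm\psi_y)}$. By
(\ref{eq:G1}), its average is bounded in modulus by one of
$\langle\cos(\psi_x\pm\psi_y)\rangle$, computed with zero exterior angles. The
minus sign gives the larger value. Indeed
$\langle\sin\psi_x\sin\psi_y\rangle\ge0$, because at fixed cosines the signs of
the sines form an Ising ferromagnet. It is therefore enough to bound the
$\mu$-average of $g_{{\cal G}_0}(y,x)$, where ${\cal G}_0$ is the box with its
exterior merged into one vertex. Bonds with $J_{ij}=0$ are kept as edges, so that
the graph does not depend on $K$.

We iterate (\ref{eq:LR}) in such a way that no region is used twice. Put $z_0=x$
and $k=\lfloor|x-y|/\ell\rfloor$. Given $z_j\in{\cal G}_j$ with $j<k$, obtain
${\cal G}_{j+1}$ by deleting from ${\cal G}_j$ the sites at distance less than
$\ell$ from $z_j$. The site $y$ survives, since $|z_j-x|\le j\ell$. By
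(\ref{eq:LR}) with ${\cal F}={\cal G}_{j+1}$,
\[
g_{{\cal G}_j}(y,z_j)\le
\sum_{\substack{z_{j+1}\in{\cal G}_{j+1}\\|z_{j+1}-z_j|=\ell}}
g_{{\cal G}_{j+1}}(y,z_{j+1})\,g_{{\cal G}_j}(z_{j+1},z_j).
\]
The last factor is at most $p_n(\tau_{z_j}K)$. To see this, condition on the
angles at distance at least $n$ from $z_j$ and apply (\ref{eq:G1}). After $k$
steps we bound the remaining correlation by $1$ and obtain
\[
g_{{\cal G}_0}(y,x)\le\sum_{z_1,\dots,z_k}\ \prod_{j=0}^{k-1}p_n(\tau_{z_j}K).
\]
There are at most $(8\ell)^k$ sequences. In each of them the points are at mutual
distance at least $2n+1$, so the boxes $z_j+\Lambda_n$ are disjoint. Conditioning
on the exterior of each box in turn bounds the $\mu$-average of the product by
$P_n^k$.
\end{proof}

\subsection{Conductivity of the helicity domains}

For $G=0$ we have $J_{x,x+e}=J\,b_e(\tau_xK)$, where $b_e$ is the indicator of
$K_0=K_e$. A function of $K$ is {\it local} if it depends on finitely many
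helicities; it is then bounded. For a local $\chi$ with values in $\mathbb R^2$,
put $\nabla_e\chi=\chi\circ\tau_e-\chi$ and
\begin{equation}
W_\chi=\sum_{e\in{\cal D}}b_e\,\|e+\nabla_e\chi\|^2 .
\end{equation}
The infimum of $\mu(W_\chi)$ is the usual variational expression for the trace of
the effective conductivity~\cite{jko}.

It would not be enough to treat the case where all domains are finite. Without
positive association, infinite clusters of both signs can coexist in a
translation-invariant planar measure with finite energy~\cite{hm}, and we have no
such association for $C<0$. We show that coexisting domains do not conduct
either. The tool is the stream function, as in the duality of Keller and
Dykhne~\cite{keller}.

\begin{lemma}
\label{lem:cond}
If $\mu$ is a translation-invariant Gibbs state with $\mu(E_+)=\mu(E_-)=0$, then
$\inf_\chi\mu(W_\chi)=0$.
\end{lemma}

\begin{proof}
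Suppose that the infimum is positive. Then, for one Cartesian component $\alpha$,
the vector $v=(b_e\,e^{(\alpha)})_{e\in{\cal D}}$ of $L^2(\mu)^{\cal D}$ lies
outside the closure of the subspace
$\{(b_e\nabla_e\chi)_{e\in{\cal D}}:\chi\text{ real and local}\}$. Let $(I_e)$ be
the component of $v$ orthogonal to this subspace. It satisfies
\[
I_e=b_eI_e,\qquad \sum_e\mu(I_e\nabla_e\chi)=0,\qquad
\sum_ee^{(\alpha)}\mu(I_e)>0 .
\]
Regard $I_e(\tau_xK)$ as a current from $x$ to $x+e$. The first relation says that
it flows only inside domains. Since local functions are dense, the second gives
$\sum_e(I_e-I_e\circ\tau_{-e})=0$, so the current is almost surely conserved at
every site. The third says that the mean current $\sum_e e\,\mu(I_e)$ is not
zero.

Split the current into the parts carried by finite domains, by infinite $+$
domains and by infinite $-$ domains. Each part is conserved, integrable and
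translation covariant. We reach a contradiction by showing that each has mean
zero.

{\it Finite domains.} Let $V(x)=\sum_e e\,I_e(\tau_xK)$, and let $S(x)$ be the
domain of $x$. Conservation and summation by parts give $\sum_{x\in S}V(x)=0$ for
every finite domain $S$. Define $M(x,y)=V(x)/|S(x)|$ if $S(x)$ is finite and
contains $y$, and $M(x,y)=0$ otherwise. By translation invariance,
\[
\mu\big(V(0)\,1_{|S(0)|<\infty}\big)=\sum_y\mu\big(M(0,y)\big)
=\sum_x\mu\big(M(x,0)\big)=0 .
\]
All the sums converge absolutely, because $V(0)$ is integrable.

{\it Infinite $+$ domains.} Call this part $I^+$. The lattice is planar and $I^+$
is conserved, so there is a function $h$ on the faces, unique up to a constant,
such that
\[
I^+_e(\tau_xK)=h(F_e+x)-h(F'_e+x).
\]
Here $F_e$ and $F_e'$ are the faces to the left and right of the bond $(0,e)$. No
bond at a $-$ site carries $I^+$, so $h$ takes one value on all faces around such
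a site. Neighboring sites share a face. Hence $h$ is constant on the faces that
touch a given $-$ domain.

If an infinite $+$ domain exists, then so does an infinite $-$ domain, since
$\mu(E_+)=0$. The conditional probabilities of $K_0=\pm1$ given all other
helicities are bounded away from zero. By the theorem of Burton and
Keane~\cite{bk}, this property and translation invariance imply that the infinite
$-$ domain is almost surely unique. We fix the constant by setting $h=0$ along
it. If there is no infinite $+$ domain, we set $h=0$ everywhere. This rule
commutes with translations, so the law of $h(F)$ is unchanged when the face $F$
is translated.

The function $h$ need not be integrable, so let $h_N=\max(-N,\min(h,N))$. Then
\[
\sum_e e\,\big[\mu(h_N(F_e))-\mu(h_N(F'_e))\big]=0 .
\]
Indeed, for each class of faces under translation, the coefficient of
$\mu(h_N(F))$ is the sum of the edge vectors taken counterclockwise around $F$,
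which vanishes. Since $|h_N(F_e)-h_N(F_e')|\le|I_e^+|$, dominated convergence
gives $\sum_e e\,\mu(I_e^+)=0$.

The infinite $-$ domains are treated in the same way, using $\mu(E_-)=0$.
\end{proof}

\subsection{Cost of a spin wave}

For $r\ge4$ let $R_r=\{x:r<|x|\le2r\}$, and define
\begin{equation}
D_r(K)=\inf_a\sum_{\langle ij\rangle}J_{ij}\big[\cosh(a_i-a_j)-1\big],
\qquad d_r=\sup_\zeta\langle D_r\rangle^\zeta_{R_r}.
\end{equation}
The infimum is over real profiles with $a_x=1$ for $|x|\le r+1$ and $a_x=0$ for
$|x|\ge2r$. Only bonds with both ends in $R_r$ contribute, so $D_r$ depends only
on the helicities in $R_r$.

\begin{lemma}
\label{lem:cost}
Under the assumptions of Theorem~\ref{th:main}, $d_r\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$, a sequence $r\to\infty$ and boundary conditions
$\zeta_r$ with $\langle D_r\rangle_{R_r}^{\zeta_r}\ge\delta$. Define measures on
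the full configuration space by
\[
\mu_r(F)=\frac1{|R_r|}\sum_{x\in R_r}\langle F\circ\tau_x\rangle_{R_r}^{\zeta_r}.
\]
By compactness, a subsequence converges weakly to a measure $\mu$. The fraction of
sites of $R_r$ within any fixed distance of its complement tends to zero, and the
interaction is continuous and of finite range. Hence $\mu$ is a
translation-invariant Gibbs state.

The events $E_\pm$ are translation invariant and are not affected by changing
finitely many spins. Conditioning $\mu$ on such an event of positive probability
gives again a translation-invariant Gibbs state~\cite{georgii}. As there is no
polarized state, $\mu(E_\pm)=0$, and Lemma~\ref{lem:cond} applies to $\mu$.

Fix a smooth function $f$ on $\mathbb R^2$ with $f(u)=1$ for $|u|\le5/4$ and
$f(u)=0$ for $|u|\ge7/4$. For any local $\chi$, the profile
\[
a_x=f(x/r)+r^{-1}\nabla f(x/r)\cdot\chi(\tau_xK)
\]
is admissible. Uniformly in $x$ and $K$,
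\[
a_{x+e}-a_x=r^{-1}\nabla f(x/r)\cdot\big[e+\nabla_e\chi(\tau_xK)\big]+O(r^{-2}).
\]
Since $\cosh t-1\le t^2$ for $|t|\le1$, and $O(r^2)$ bonds contribute,
\[
D_r\le J\max\|\nabla f\|^2\;r^{-2}\sum_{x\in R_r}W_\chi(\tau_xK)+O(r^{-1}).
\]
We average this inequality, use $|R_r|=12r^2+4r$, and pass to the limit at fixed
$\chi$. The result is $\delta\le12J\max\|\nabla f\|^2\,\mu(W_\chi)$ for every local
$\chi$, which contradicts Lemma~\ref{lem:cond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:cost} there is $s_0\ge2$ such that
$e^{-1}+\beta d_{2^s}\le2/5$ for all $s\ge s_0$. Take $n=2^q$ with $q>s_0$. The
annuli $R_{2^s}$, $s_0\le s<q$, are disjoint and lie in $\Lambda_n$. In
(\ref{eq:MS}) we may use the sum of admissible profiles for any subset of these
annuli. Each profile adds $1$ to $a_0$, and their gradients are supported on
disjoint sets of bonds. Optimizing over the profiles and the subset gives
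\[
p_n(K)\le\prod_{s=s_0}^{q-1}\min\big(1,e^{-1+\beta D_{2^s}}\big)
\le\prod_{s=s_0}^{q-1}\big(e^{-1}+\beta D_{2^s}\big).
\]
Conditioning on the exterior of each annulus in turn, we find
$P_n\le(2/5)^{q-s_0}$. Hence $8(2n+1)P_n<1/2$ for large $q$.

Fix such an $n$. The average $\langle p_n\rangle^\zeta_{\Lambda_n}$ is jointly
continuous in the couplings and in $\zeta$, which ranges over a compact set. So
$P_n$ is continuous in $(\beta J,\beta G,\beta C)$, and $8(2n+1)P_n<1/2$ persists
in a neighborhood. Lemma~\ref{lem:crit} now gives (\ref{eq:decay}).
\end{proof}

\section{PHASE DIAGRAM}
\label{sec:diagram}

We now take $0\le G\le J$ and $C\ge0$, so that $A,B,C\ge0$. With the boundary
condition $K=1$, $\psi=0$, the averages of monomials decrease with the volume by
(\ref{eq:G1}). They define a Gibbs state $\mu^+$, and
$|\mu(K_Se^{ik\cdot\psi})|\le\mu^+(K_S\cos(k\cdot\psi))$ for every Gibbs state
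$\mu$. We put
\[
m=\mu^+(K_0),\qquad\Gamma(x)=\mu^+\big(\cos(\psi_0-\psi_x)\big).
\]
Both are nondecreasing in $\beta A$, $\beta B$ and $\beta C$. Let $T_I$ be the
supremum of the temperatures at which $m>0$ (zero if there are none). Let
$T_{XY}$ be the supremum of those at which $\Gamma$ does not decay exponentially.

Let $\kappa_{XY}$ be the corresponding threshold for the reduced coupling of the
ordinary $XY$ model. It is positive by the high-temperature expansion. It is
finite on the square lattice~\cite{fs,vel}, and hence on the triangular lattice by
(\ref{eq:G1}). We have
\begin{equation}
\frac{J+G}{2\kappa_{XY}}\le T_{XY}\le\frac{J}{\kappa_{XY}} .
\label{eq:TXY}
\end{equation}
The lower bound follows by setting $B=C=0$. The upper bound follows by
conditioning on $K$ and using $J_{ij}\le J$.

\subsection{The line $G=0$}

\begin{theorem}
\label{th:two}
Let $G=0$ and $C\ge0$, on the triangular or square lattice. Then $m(T_{XY})>0$.
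Consequently exactly one of the following holds:

(a) $T_I>T_{XY}$, and phase IV occupies the interval $T_{XY}<T<T_I$;

(b) $T_I=T_{XY}$, and $m$ jumps there from a positive value to zero.
\end{theorem}

\begin{proof}
Comparison with an isolated bond gives, for neighbors $i,j$,
\[
\mu^+(K_iK_j)\ge\frac{{\rm I}_0(\beta J)-1}{{\rm I}_0(\beta J)+1}>0,
\]
where ${\rm I}_k$ denotes the modified Bessel function. If $|S|$ is even, $K_S$ is
a product of bond variables, so $\mu^+(K_S)>0$ by (\ref{eq:G2}). If $|S|$ is odd,
(\ref{eq:G2}) gives $m\ge\mu^+(K_S)\,\mu^+(K_SK_0)$, and the last factor is
positive.

Suppose that $m(T_{XY})=0$. Then all odd helicity correlations vanish in $\mu^+$,
and therefore in every Gibbs state at $T_{XY}$. The law of $K$ is thus always
symmetric under $K\to-K$, and there is no polarized state. By
Theorem~\ref{th:main}, $\Gamma$ decays exponentially in a whole interval around
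$T_{XY}$. This contradicts the definition of $T_{XY}$. Hence $m(T_{XY})>0$, which
implies $T_I\ge T_{XY}$ and the stated alternative.
\end{proof}

\subsection{Transition lines for $G>0$}

We return to the case of Ref.~\cite{hp}, namely $C=0$ on the triangular lattice.
Let $m_{\rm Is}(\kappa)$ be the spontaneous magnetization of the triangular Ising
model at reduced coupling $\kappa$. It vanishes for
$\kappa\le\kappa_I=\frac14\ln3$, is positive above $\kappa_I$, and behaves there as
$(\kappa-\kappa_I)^{1/8}$~\cite{ising}. The function
$\rho={\rm I}_1/{\rm I}_0$ is increasing, with $\rho(g)=1-O(1/g)$ for large $g$.
We set $T_0=B/\kappa_I=2(J-G)/\ln3$.

\begin{theorem}
\label{th:lines}
Let $C=0$ and $0\le G\le J$, on the triangular lattice.

(i) For $0<G<J$ and all $T$,
\begin{equation}
m_{\rm Is}\big(\beta B\rho(\beta G)\big)\le m\le m_{\rm Is}(\beta B).
\label{eq:sandwich}
\end{equation}
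In particular $T_0\,\rho(G/T_0)\le T_I\le T_0$.

(ii) $T_I$ and $T_{XY}$ are continuous in $G$, and $T_I$ vanishes only at $G=J$.

(iii) Phase II is present whenever
$G/J>(\kappa_{XY}-\kappa_I)/(\kappa_{XY}+\kappa_I)$.

(iv) If $m$ vanishes continuously at the Ising transition for $G=0$, then phase IV
is present in the nonempty range
\begin{equation}
0\le\frac GJ<\frac{T_I(0)-T_{XY}(0)}{T_I(0)+T_{XY}(0)} ,
\label{eq:IV}
\end{equation}
and the two lines meet and exchange their order at values of $G$ strictly between
$0$ and $J$.
\end{theorem}

\begin{proof}
(i) Work in a finite box with exterior $K=1$, $\psi=0$. Write $g=\beta G$,
$b=\beta B$ and $c_{ij}=\cos(\psi_i-\psi_j)$. At fixed angles the helicities form
an Ising model with couplings $b\,c_{ij}$, of modulus at most $b$. The upper bound
follows from (\ref{eq:G1}), and it holds also at $G=0$ and $G=J$.

For the lower bound, write the weight of a bond as
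\[
e^{\beta J_{ij}c_{ij}}=e^{gc_{ij}}\big[1+1_{K_i=K_j}(e^{2bc_{ij}}-1)\big].
\]
Expand the product and sum over $K$. A set of bonds $\omega$ receives the weight
$2^{N(\omega)}Y(\omega)$, where $N(\omega)$ counts its clusters not attached to the
exterior, and
\[
Y(\omega)=\Big\langle\prod_{ij\in\omega}(e^{2bc_{ij}}-1)\Big\rangle_g .
\]
The average is that of the ordinary $XY$ model with coupling $g$. The
magnetization at the origin is the normalized weight of the sets $\omega$ that
connect it to the exterior.

Each factor in $Y$ is a sum of monomials with nonnegative coefficients. For
$ij\notin\omega$, (\ref{eq:G2}) and Jensen's inequality therefore give
\[
Y(\omega\cup\{ij\})\ge Y(\omega)\,\langle e^{2bc_{ij}}-1\rangle_g
\ge Y(\omega)\,\big(e^{2b\rho(g)}-1\big).
\]
Here $\langle c_{ij}\rangle_g\ge\rho(g)$, by comparison with an isolated bond. The
weights are thus positive. They also have an increasing density with respect to
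the weights $2^{N(\omega)}(e^{2\kappa}-1)^{|\omega|}$ of the Ising random-cluster
measure at $\kappa=b\rho(g)$. In that measure increasing functions are positively
correlated, and the probability of connection to the exterior is the Ising
magnetization~\cite{grimmett}. This proves the lower bound. The estimate of $T_I$
follows because $\rho(G/T)\ge\rho(G/T_0)$ for $T\le T_0$.

(ii) Let $G,G'<J$ correspond to $(A,B)$ and $(A',B')$. By monotonicity in $\beta A$
and $\beta B$, each of the two transition temperatures satisfies
\begin{equation}
\min\Big(\frac{A'}A,\frac{B'}B\Big)\,T(G)\le T(G')
\le\max\Big(\frac{A'}A,\frac{B'}B\Big)\,T(G).
\label{eq:lip}
\end{equation}
This gives continuity for $G<J$. Continuity at $G=J$ follows from (\ref{eq:TXY})
and $T_I\le T_0$. Positivity of $T_I$ for $G<J$ follows from (i) and
(\ref{eq:lip}).

(iii) The condition is equivalent to $T_0<A/\kappa_{XY}$. Between these two
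temperatures $m=0$, while $T<T_{XY}$ by (\ref{eq:TXY}).

(iv) Theorem~\ref{th:two} gives $T_I(0)>T_{XY}(0)$. By (\ref{eq:lip}),
$T_I(G)\ge(1-G/J)T_I(0)$ and $T_{XY}(G)\le(1+G/J)T_{XY}(0)$, which proves
(\ref{eq:IV}). The continuous function $T_I-T_{XY}$ is positive at $G=0$ and
negative at $G=J$.
\end{proof}

Equation (\ref{eq:sandwich}) also describes the III-II transition as $G\to J$. Its
temperature is $T_I=T_0[1+O(1-G/J)]$. The order parameter follows the 2D-Ising
law, with exponent $1/8$, in the range $1-G/J\ll1-T/T_0\ll1$. (At $J=1$ and $G=0$
our bound reads $T_I\le1.83$. The value $2.16$ quoted in Ref.~\cite{hp} must
therefore refer to another normalization, presumably with each bond counted
twice.)

\section{CONCLUSION}
\label{sec:conclu}

We have proved that the standard $XY$-Ising model cannot lose both of its orders
in a single continuous transition. For any Ising coupling $C$, the Ising symmetry
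is broken on the $XY$ transition line, and for $C\ge0$ the Ising order parameter is
strictly positive there. This excludes the direct 2D-Ising transition at $G=0$
proposed in Ref.~\cite{hp} and the line of new critical points proposed in
Ref.~\cite{granato}. It establishes the alternative argued for in
Ref.~\cite{hpv}. If the helicity transition at $G=0$ is continuous, then phase IV
is real and extends to $G>0$. Phase II, the absence of long-range $XY$ order, and
the end point and slope of the Ising line are obtained without this condition.

We have not proved that the Ising transition is continuous at $G=C=0$, although
the simulations indicate that it is~\cite{hp,hpv}. First-order transitions are
reported for other couplings~\cite{granato}, so an argument valid for all $C$ is
not expected to remove that possibility. Nor do we determine the asymptotic
critical exponents, the structure of the region where the two lines meet, or the
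helicity order for $G>J$. Finally, Theorem~\ref{th:main} uses the exact decoupling
of the angles across a domain wall, and it does not apply as it stands to the
fully frustrated $XY$ model.

\begin{thebibliography}{99}
\bibitem{fontes} E. Fontes, P. A. Heiney, and W. H. de Jeu,
Phys. Rev. Lett. {\bf 61}, 1202 (1988).
\bibitem{hp} M. H\'ebert and M. L. Plumer, arXiv:cond-mat/9509030.
\bibitem{granato} E. Granato, J. M. Kosterlitz, J. Lee, and M. P. Nightingale,
Phys. Rev. Lett. {\bf 66}, 1090 (1991); J. Lee, E. Granato, and
J. M. Kosterlitz, Phys. Rev. B {\bf 44}, 4819 (1991).
\bibitem{korshunov} S. E. Korshunov, Phys. Rev. Lett. {\bf 88}, 167007 (2002).
\bibitem{hpv} M. Hasenbusch, A. Pelissetto, and E. Vicari,
J. Stat. Mech. P12002 (2005), arXiv:cond-mat/0509682.
\bibitem{xu} C. Xu, arXiv:0706.1609.
\bibitem{yuan} A. C. Yuan, arXiv:2308.06988.
\bibitem{georgii} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions},
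2nd ed. (de Gruyter, Berlin, 2011).
\bibitem{ginibre} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{mmp} A. Messager, S. Miracle-Sol\'e, and C. Pfister,
Commun. Math. Phys. {\bf 58}, 19 (1978).
\bibitem{lieb} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980);
E. H. Lieb, {\it ibid.} {\bf 77}, 127 (1980);
V. Rivasseau, {\it ibid.} {\bf 77}, 145 (1980).
\bibitem{vel} D. van Engelenburg and M. Lis, arXiv:2110.09465.
\bibitem{ms} O. A. McBryan and T. Spencer,
Commun. Math. Phys. {\bf 53}, 299 (1977).
For a recent use of spin waves in a depleted medium, in the $O(N)$ model with
$N\ge3$, see J. Ding, F. Huang, and P. Yang, arXiv:2611.04908.
\bibitem{jko} V. V. Jikov, S. M. Kozlov, and O. A. Oleinik,
{\it Homogenization of Differential Operators and Integral Functionals}
(Springer, Berlin, 1994).
\bibitem{hm} O. H\"aggstr\"om and P. Mester, arXiv:1011.2872.
\bibitem{keller} J. B. Keller, J. Math. Phys. {\bf 5}, 548 (1964);
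A. M. Dykhne, Sov. Phys. JETP {\bf 32}, 63 (1971).
\bibitem{bk} R. M. Burton and M. Keane,
Commun. Math. Phys. {\bf 121}, 501 (1989).
\bibitem{fs} J. Fr\"ohlich and T. Spencer,
Commun. Math. Phys. {\bf 81}, 527 (1981).
\bibitem{ising} R. B. Potts, Phys. Rev. {\bf 88}, 352 (1952);
J. Stephenson, J. Math. Phys. {\bf 5}, 1009 (1964).
\bibitem{grimmett} G. Grimmett, {\it The Random-Cluster Model}
(Springer, Berlin, 2006).
\end{thebibliography}

\end{document}
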